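\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{A short solution of the periodic Plateau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Choe's theorem that a periodic curve in $\R^3$ bounds a simply connected periodic minimal surface of least area per period. One argument covers translations, screw motions, half-turns and reflections. It minimizes the product $\|u_x\|\,\|u_y\|$ on a fixed square and needs neither isothermal coordinates nor an equicontinuity estimate. For reflections the fundamental piece is required to have two arcs, and it is shown that the statement is false without this restriction.\\

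\noindent{\it Keywords}: Plateau problem, periodic, minimal surface, least area\\
{\it MSC}\,: 53A10, 49Q05
\end{abstract}

\maketitle

\section{Introduction}
Every rectifiable Jordan curve in $\R^3$ bounds a disk of least area. This is the theorem of Douglas \cite{D} and Rad\'o \cite{R}. Choe \cite[Theorem 2.2]{C} gave a version for noncompact disconnected curves that are periodic under a translation, a screw motion, half-turns or reflections, and used it to construct free boundary minimal annuli in tetrahedra.

For screw motions Choe adapts Courant's method \cite{Co}. He puts isothermal coordinates on every competitor, solves a periodic Dirichlet problem on a strip, selects the best width of the strip, and proves that the boundary values of a minimizing sequence are equicontinuous. For half-turns and reflections he quotes the Douglas--Rad\'o theorem and an existence theorem for free boundaries. The screw motion case can also be approached through the general theory of the Plateau--Douglas problem, applied to annuli in the quotient of $\R^3$; see Jost \cite{J} and Soultanis--Wenger \cite{SW}. For disks, Lytchak and Stadler \cite{LS} have recently found an approach based on the structure theory of length-minimizing maps.

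In this paper we prove Choe's theorem (Theorem \ref{main}) without any of these results. There are three ingredients.

First, we work on the unit square with $E(u)=\|u_x\|\,\|u_y\|$, which is the Dirichlet integral already minimized over the width of the domain. Each factor has an obvious positive lower bound, so $E$ controls both. No conformal parameter is left, and conformality follows by computing Fourier coefficients.

Second, boundary parametrizations are allowed to jump, as in Douglas's original work. Compactness is then Helly's selection theorem, and it holds even when the boundary curve varies and has self-intersections. Jumps are excluded at the end, for one map only, by the Courant--Lebesgue argument.

Third, to compare with a surface $v$ we minimize $E$ among the maps whose area is at most that of $v$. This replaces isothermal coordinates. The device is taken from Lytchak and Wenger \cite[Section 7]{LW}, who use it for disks in metric spaces. An earlier penalized version is due to Hildebrandt and von der Mosel \cite{HM}; see also \cite[Section 4.10]{DHS}.

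Apart from textbook facts on Sobolev and harmonic functions, the only result quoted in the proof is Schwarz's reflection principle.

One part of the statement in \cite{C} has to be corrected. In the reflective case it allows any number of arcs in the fundamental piece. We prove it for two arcs, and we show that it is false for four parallel segments (Proposition \ref{four}). In the other cases we make no further restriction.

\section{Periodic Plateau problem}
We use the notions of periodicity of \cite{C}, including the normalizations made in the proof there.

\begin{definition}\label{per}
Let $\Gamma\subset\R^3$ be a union of pairwise disjoint complete simple curves, made of congruent copies of a {\it fundamental piece} $\bar\gamma$ which consists of finitely many rectifiable arcs.

(a) $\Gamma$ is {\it helically periodic} if it has two components and each is invariant under a screw motion $\sigma$, that is, a rotation about the $x_3$-axis followed by a translation by $e>0$ along it. If the rotation is trivial, $\Gamma$ is {\it translationally periodic}.

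(b) Suppose that the arcs $\bar\gamma_1,\ldots,\bar\gamma_n$ of $\bar\gamma$, $n\ge2$, and $n$ segments joining their endpoints form a Jordan curve $\Gamma_0$. Then $\Gamma$ is {\it rotationally periodic} if it is generated from $\bar\gamma$ by repeated half-turns about the segments.

(c) Suppose in addition that $\bar\gamma$ lies in a convex polyhedron $U$ and that the segments lie in faces of $U$. Then $\Gamma$ is {\it reflectively periodic} if it is generated from $\bar\gamma$ by repeated reflections in the planes of these faces, the {\it mirrors}.
\end{definition}

In (c) the two mirrors joined by an arc are parallel and distinct. Otherwise the curve obtained by reflecting the arc in them would close up or wind around their common line. It would then meet a mirror twice, and so meet its own mirror image. Thus we may take the mirrors to be $\{x_3=0\}$ and $\{x_3=e\}$.

Surfaces are parametrized and may intersect themselves. In (a), a {\it periodic simply connected surface spanning} $\Gamma$ is a $\sigma$-equivariant strip whose edges traverse the two curves monotonically. In (b) and (c) its fundamental region is a disk. The boundary of this disk traverses $\Gamma_0$ monotonically in (b). In (c) it traverses the arcs monotonically and runs in the mirrors between them. The whole surface consists of copies of the disk, glued along the segments or mirror curves in the pattern of a tree.

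We require only that a surface be continuous, and of class $W^{1,2}_{\rm loc}$ in its interior. This includes the piecewise $C^1$ immersions of \cite{C}, whether or not their energy is finite. A surface is {\it minimal} if it has a conformal harmonic parametrization.

\begin{theorem}\label{main}
Let $\Gamma$ be translationally, helically or rotationally periodic, or reflectively periodic with $n=2$. Then $\Gamma$ is spanned by a simply connected minimal surface $\Sigma$ with the same periodicity. No periodic simply connected surface spanning $\Gamma$ has a fundamental region of smaller area than that of $\Sigma$.
\end{theorem}

\begin{proof}
We first put the three cases into one form. Let $Q=(0,1)^2$. We choose a domain $\Omega$ and a group $G$ which acts on $\Omega$ with fundamental domain $Q$, and on $\R^3$ by isometries:
\begin{itemize}
\item[(a)] $\Omega=(0,1)\times\R$, and $G$ is generated by $(x,y)\mapsto(x,y+1)$, which acts on $\R^3$ as $\sigma$;
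\item[(b)] $\Omega=Q$, and $G$ is trivial;
\item[(c)] $\Omega=(0,1)\times\R$, and $G$ is generated by the reflections in $y=0$ and $y=1$, which act on $\R^3$ as the reflections in $x_3=0$ and $x_3=e$.
\end{itemize}
The {\it sides} of $\Omega$ are its two boundary lines, or its four closed edges in (b). Fix an injective equivariant Lipschitz map $\gamma:\partial\Omega\to\R^3$ which parametrizes $\Gamma$, or $\Gamma_0$ in (b). In (b) let three of the edges go into the interior of $\bar\gamma_1$. Fix $\delta>0$ smaller than the distance between the $\gamma$-images of any two opposite sides, and in (a) and (c) smaller than $e$.

\begin{definition}
A map $h:\partial\Omega\to\partial\Omega$ is {\it monotone} if it commutes with $G$ and maps each side into itself in a nondecreasing way. It need not be continuous. A {\it boundary map} is a continuous equivariant map $\beta:\partial\Omega\to\R^3$ under which the images of opposite sides are at distance greater than $\delta$. The class $\C(\beta)$ consists of the equivariant maps $u:\Omega\to\R^3$ which are $W^{1,2}$ on bounded subsets of $\Omega$ and have trace $\beta\circ h$ for some monotone $h$.
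\end{definition}

The class $\C(\gamma)$ is not empty. It contains $(1-x)\gamma(0,y)+x\gamma(1,y)$ in (a) and (c), and any Lipschitz extension of $\gamma$ in (b). The competitors in the theorem are represented by the continuous equivariant maps $v:\overline\Omega\to\R^3$ in $W^{1,2}_{\rm loc}(\Omega)$ with $v|_{\partial\Omega}=\gamma\circ h$, where $h$ is continuous and monotone.

Write $\|\cdot\|$ for the norm of $L^2(Q)$ and set
$$A(u)=\int_Q|u_x\times u_y|,\qquad E(u)=\|u_x\|\,\|u_y\|.$$
So $A$ is the area of a fundamental region. For every boundary map $\beta$ and every $u\in\C(\beta)$,
\begin{equation}\label{low}
\|u_x\|\ge\delta,\qquad\|u_y\|\ge\delta.
\end{equation}
Indeed, $\int_0^1|u_x|\,dx\ge|u(1,y)-u(0,y)|\ge\delta$ for almost every $y$. The same argument applies to $u_y$ in (b). In (a) and (c), equivariance shows that the third component of $\int_Qu_y$ equals $e$.

\begin{lemma}\label{compact}
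Let $\beta_k,\beta$ be boundary maps with $\beta_k\to\beta$ uniformly, and let $u_k\in\C(\beta_k)$ have bounded $E(u_k)$. Then there is $u\in\C(\beta)$ with
$$E(u)\le\limsup E(u_k),\qquad A(u)\le\limsup A(u_k).$$
\end{lemma}

\begin{proof}
By \eqref{low}, $\|\nabla u_k\|$ is bounded. Let $\beta_k\circ h_k$ be the trace of $u_k$. In (b) and (c), $h_k$ fixes the corners of $Q$. In (a), $h_k$ varies by at most $1$ on each vertical edge of $Q$, and after replacing $u_k$ by $\sigma^{m_k}\circ u_k$ we may assume that $h_k(0,0)\in\{0\}\times[0,1)$. In all cases the $h_k$, and hence the traces, are uniformly bounded on the left edge of $Q$. By Poincar\'e's inequality $u_k$ is bounded in $W^{1,2}(Q)$. In (a) the $h_k$ are then uniformly bounded on the right edge too, because the traces there are bounded in $L^2$ and the third component of $\beta_k(1,t)$ is $et+O(1)$, uniformly in $k$.

By the theorems of Helly and Rellich and by equivariance, we can pass to a subsequence such that $h_k\to h$ pointwise, and $u_k\to u$ weakly in $W^{1,2}$ and strongly in $L^2$ on bounded subsets of $\Omega$. Then $h$ is monotone and $u$ is equivariant. The traces $\beta_k\circ h_k$ converge to $\beta\circ h$ pointwise and locally boundedly, so $u$ has trace $\beta\circ h$. Thus $u\in\C(\beta)$.

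Both factors of $E$ are weakly lower semicontinuous. For $A$ we use the identity
$$2\,u_x\times u_y=(u\times u_y)_x-(u\times u_x)_y,$$
which holds in distributions for all $W^{1,2}$ maps. It shows that $(u_k)_x\times(u_k)_y\to u_x\times u_y$ in distributions, and the $L^1$ norm is lower semicontinuous under such convergence.
\end{proof}

\begin{lemma}\label{conformal}
Let $\beta$ be a boundary map, let $\lambda\le\infty$, and suppose that
$$K=\{w\in\C(\beta):A(w)\le\lambda\}$$
is not empty. Then $E$ has a minimizer $u$ in $K$, and $u$ becomes conformal after a linear stretching of the $x$-axis. In particular $E(u)=A(u)\le\lambda$.
\end{lemma}

\begin{proof}
A minimizer $u$ exists by Lemma \ref{compact}. Stretch the $x$-axis by the factor $a=\|u_x\|/\|u_y\|$, so that $Q$ becomes $(0,a)\times(0,1)$, and keep the same notation. This changes neither $A$ nor $E$, and now $\|u_x\|=\|u_y\|$. Hence the Dirichlet integral $D(w)=\frac12\|\nabla w\|^2$ satisfies
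\begin{equation}\label{D}
D(w)\ge E(w)\ge E(u)=D(u)\qquad\text{for all }w\in K.
\end{equation}

Let $X=(\xi,\eta)$ be a smooth $G$-invariant vector field on $\overline\Omega$ tangent to the sides. For small $|t|$, the map $\Phi_t={\rm id}+tX$ is a diffeomorphism of $\overline\Omega$ which commutes with $G$ and is monotone on $\partial\Omega$. Area is invariant under reparametrization, so $u\circ\Phi_t^{-1}\in K$. By \eqref{D},
$$D(u\circ\Phi_t^{-1})=\frac12\int_Q\big|\nabla u\,(I+t\nabla X)^{-1}\big|^2\det(I+t\nabla X)$$
has derivative zero at $t=0$. With $f_1=|u_x|^2-|u_y|^2$ and $f_2=2\,u_x\cdot u_y$, this says
\begin{equation}\label{inner}
\int_Q f_1\,(\xi_x-\eta_y)+f_2\,(\xi_y+\eta_x)=0.
\end{equation}
Now take
$$\varphi=\cos\mu x\,\cos(\nu y+\theta),\qquad\psi=\sin\mu x\,\sin(\nu y+\theta),\qquad\mu\in\tfrac\pi a\Z,$$
where $\nu\in2\pi\Z$, $\theta\in\R$ in (a), and $\nu\in\pi\Z$, $\theta=0$ in (b) and (c). The fields $(\varphi_x,-\varphi_y)$ and $(\psi_y,\psi_x)$ are $G$-invariant and tangent to the sides. For them \eqref{inner} reads $\int_Qf_1\Delta\varphi=0$ and $\int_Qf_2\Delta\psi=0$, that is,
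$$(\mu^2+\nu^2)\int_Qf_1\varphi=0,\qquad(\mu^2+\nu^2)\int_Qf_2\psi=0.$$
If $\mu=\nu=0$, then $\psi=0$ and $\varphi$ is constant, and $\int_Qf_1=0$ by the choice of $a$. The functions $\varphi$ form a complete trigonometric system on $Q$, and so do the functions $\psi$. Thus all Fourier coefficients of $f_1,f_2\in L^1(Q)$ vanish, and $f_1=f_2=0$.
\end{proof}

Let $u$ be given by Lemma \ref{conformal} for $\beta=\gamma$ and $\lambda=\infty$. We show that $u$ solves the problem.

\smallskip
{\it Least area.} Let $v$ be a competitor with $A(v)<\infty$, and put $\beta=v|_{\partial\Omega}$. Then $\beta$ is a boundary map and $\C(\beta)\subset\C(\gamma)$. Compose $v$ with linear contractions of $\Omega$ which tend to the identity, toward the middle line of the strip or toward the center of the square. This gives continuous equivariant maps $v_k\in W^{1,2}(Q)$ with $A(v_k)\le A(v)$. Their boundary values $\beta_k$ converge uniformly to $\beta$, so they are boundary maps for large $k$, and $v_k\in\C(\beta_k)$. Lemma \ref{conformal} with $\lambda=A(v)$ gives $w_k\in\C(\beta_k)$ with $E(w_k)\le A(v)$. Lemma \ref{compact} then gives $w\in\C(\gamma)$ with $E(w)\le A(v)$. Therefore
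$$A(u)=E(u)\le E(w)\le A(v).$$

\smallskip
{\it Harmonicity.} From now on we use the stretched coordinates, in which $u$ is conformal. Given $\zeta\in C_c^\infty(\Omega,\R^3)$, let $\tilde\zeta=\sum_{g\in G}g_*^{-1}(\zeta\circ g)$, where $g_*$ is the linear part of the action of $g$ on $\R^3$. The sum is locally finite, and $u+t\tilde\zeta\in\C(\gamma)$ for all $t$. By \eqref{D} and equivariance,
$$0=\int_Q\nabla u\cdot\nabla\tilde\zeta=\int_\Omega\nabla u\cdot\nabla\zeta.$$
So $u$ is harmonic in $\Omega$ by Weyl's lemma.

\smallskip
{\it Boundary values.} Let $\gamma\circ h$ be the trace of $u$, and fix $z\in\partial\Omega$. Let $B_r$ be the part of $\Omega$ within distance $r$ of $z$, and $C_r$ its circular boundary arc. For almost every small $r$, the curve $u|_{C_r}$ is absolutely continuous and its end values are those of $\gamma\circ h$. By the Cauchy--Schwarz inequality its length $L(r)$ satisfies
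$$\int_0^{r_0}\frac{L(r)^2}{r}\,dr\le\pi\int_{B_{r_0}}|\nabla u|^2<\infty.$$
Hence $L(r_j)\to0$ for a sequence of such radii $r_j\to0$. It follows that the two one-sided limits of $h$ at $z$ have the same image under $\gamma$. Since $\gamma$ is injective they coincide, and since $h$ is monotone they equal $h(z)$. (At a corner they lie on the two edges through $z$, so they equal $z=h(z)$.) Thus $h$ is continuous at $z$.

Consequently the trace of $u$ on all of $\partial B_{r_j}$ is within $o(1)$ of $\gamma(h(z))$. By the weak maximum principle the same holds in $B_{r_j}$. So $u$ extends continuously to $\overline\Omega$ with boundary values $\gamma\circ h$. Being continuous and monotone, $h$ maps each side onto itself.

\smallskip
In (a) and (c), $u$ is the required strip $\Sigma$. In (b) it is a minimal disk of least area spanning $\Gamma_0$, and each of the $n$ segments is the image of an interval in the interior of one side. Schwarz's reflection principle \cite[Section 4.8]{DHS} says that a conformal harmonic map of a half-disk, which is continuous up to the diameter and maps it into a line, is extended to a conformal harmonic map of the disk by the half-turn about that line. So the surface $\Sigma$ glued from copies of $u$ is minimal across the segments as well.
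\end{proof}

\begin{remark}
(a) Rectifiability served only to show that $\C(\gamma)\ne\emptyset$. The least area step produces an element of $\C(\gamma)$ from any competitor of finite area, so the existence of one such competitor is enough.

(b) The normalization in \cite{C} sets aside screw motions that interchange the two components of $\Gamma$. The proof covers these too. Let $G$ be generated by $(x,y)\mapsto(1-x,y+1)$. In Lemma \ref{compact}, $h_k$ then varies by at most $2$ on each vertical edge, and we normalize it with even powers of $\sigma$. In Lemma \ref{conformal} we take $\nu\in\pi(j+2\Z)$ when $\mu=j\pi/a$.

(c) The absence of interior branch points is a separate regularity question (see Gulliver \cite{G}). In \cite{C} it is added by citation after the existence proof for screw motions, and we do not reprove it.
\end{remark}

\section{Reflections of more than two arcs}
Can the hypothesis $n=2$ be dropped in the reflective case? It cannot. Let $U=(-1,2)\times(-1,3)\times(0,1)$ and $\bar\gamma_i=\{p_i\}\times[0,1]$, where
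$$p_1=(0,0),\quad p_2=(1,0),\quad p_3=(1,2),\quad p_4=(0,2).$$
Reflections in the top and bottom faces extend these segments to four parallel lines, which form a reflectively periodic curve $\Gamma$.

\begin{proposition}\label{four}
There are periodic simply connected surfaces spanning $\Gamma$ whose fundamental regions have area arbitrarily close to $2$. On the other hand, let $S$ be a compact connected minimal surface whose boundary traverses each $\bar\gamma_i$ once and otherwise lies in the mirrors or in $\partial U$. Then the area of $S$ is greater than $2$. Hence no minimal fundamental region has least area.
\end{proposition}

\begin{proof}
Take the vertical unit squares over $p_1p_2$ and $p_3p_4$. Remove a small half-disk at the lower edge of each, and join them by a thin half-tube resting on the bottom face. The result is an admissible disk, and its area tends to $2$ as the tube shrinks.

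Let $r_i$ be the distance from the line containing $\bar\gamma_i$, and consider the $1$-Lipschitz map $\pi_i=(\min\{r_i,\frac12\},x_3)$ from $\R^3$ to $\R^2$. It takes $\bar\gamma_i$ homeomorphically onto the left side of the rectangle $T=[0,\frac12]\times[0,1]$, and the rest of $\partial S$ into the other three sides. So $\pi_i|_S$ has odd degree over the interior of $T$ and therefore covers it. It follows that $S$ has area at least $\frac12$ in each of the four disjoint cylinders $\{r_i<\frac12\}$. Being connected, $S$ also meets the slab $\{\frac12<x_2<\frac32\}$, which is disjoint from the cylinders. A nonconstant conformal harmonic map has positive area on every nonempty open set, so the area of $S$ exceeds $2$.
\end{proof}

\begin{remark}
(a) The proposition allows the free boundary on every face of $U$, so using all faces as mirrors does not save the general statement. With that convention it fails already for two arcs. Take $U=(0,4)\times(-1,1)\times(0,1)$ and the vertical segments over $(\frac12,0)$ and $(\frac72,0)$. Join each to the nearest side face by a rectangle, and join the rectangles by a half-tube. This gives disks of area close to $1$, while the argument above shows that a connected minimal surface has area greater than $1$.

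(b) What fails is connectedness. In Definition \ref{per}(c) the $n$ arcs run back and forth between two parallel mirrors, so $n$ is even. Apply Theorem \ref{main} to each pair of arcs and choose the best of the finitely many pairings. This gives, for every $n$, a reflectively periodic minimal surface spanning $\Gamma$ whose components are simply connected and which has least area among all periodic unions of strips.
\end{remark}

We close with a question suggested by the example.\\

\noindent{\bf Problem.} For $n\ge4$ arcs joining two parallel mirrors, find a condition on the shape of the arcs which ensures that the least area among disks is attained.

\begin{thebibliography}{DHS}

\bibitem[C]{C} J. Choe, {\it The periodic Plateau problem and its application}, arXiv:2104.09087, version dated April 26, 2021.

\bibitem[Co]{Co} R. Courant, {\it Dirichlet's principle, conformal mapping, and minimal surfaces}, Interscience, New York, 1950.

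\bibitem[DHS]{DHS} U. Dierkes, S. Hildebrandt and F. Sauvigny, {\it Minimal surfaces}, 2nd ed., Grundlehren Math. Wiss. 339, Springer, 2010.

\bibitem[D]{D} J. Douglas, {\it Solution of the problem of Plateau}, Trans. Amer. Math. Soc. {\bf 33} (1931), 263--321.

\bibitem[G]{G} R. Gulliver, {\it Regularity of minimizing surfaces of prescribed mean curvature}, Ann. of Math. {\bf 97} (1973), 275--305.

\bibitem[HM]{HM} S. Hildebrandt and H. von der Mosel, {\it On two-dimensional parametric variational problems}, Calc. Var. Partial Differential Equations {\bf 9} (1999), 249--267.

\bibitem[J]{J} J. Jost, {\it Conformal mappings and the Plateau--Douglas problem in Riemannian manifolds}, J. Reine Angew. Math. {\bf 359} (1985), 37--54.

\bibitem[LS]{LS} A. Lytchak and S. Stadler, {\it Existence of least-area discs}, arXiv:2609.15507.

\bibitem[LW]{LW} A. Lytchak and S. Wenger, {\it Area minimizing discs in metric spaces}, Arch. Ration. Mech. Anal. {\bf 223} (2017), 1123--1182.

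\bibitem[R]{R} T. Rad\'o, {\it On Plateau's problem}, Ann. of Math. {\bf 31} (1930), 457--469.

\bibitem[SW]{SW} E. Soultanis and S. Wenger, {\it Area minimizing surfaces in homotopy classes in metric spaces}, arXiv:2012.15530.

\end{thebibliography}

\end{document}
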